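\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{step}{Step}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{G_{n,m}^{\delta\ge3}}

\title{Hamilton cycles in sparse random graphs of minimum degree three:\\
a short proof and an $O(n\log n)$ algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frieze and Haber proved that, for a large constant $c$, a Hamilton cycle can be found with high probability in time $n^{1+o(1)}$ in a uniformly random graph with $n$ vertices, $cn$ edges and minimum degree at least three. We give a short elementary proof, based on one first moment estimate, bipartite matching and P\'osa rotations. It also improves the running time to $O(n\log n)$, which answers a question of Frieze for large $c$.
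\end{abstract}

\section{Introduction}

Let $\G$ be a uniformly random graph on $[n]$ with $m=cn$ edges and minimum degree at least three. Bollob\'as, Cooper, Fenner and Frieze \cite{BCFF} proved that it is Hamiltonian with high probability (w.h.p.) when $c$ is a large constant. Frieze \cite{F14} showed that $c\ge10$ suffices, and Anastos and Frieze \cite{AF20} that $c>2.662\ldots$ does.

For large $c$, the paper \cite{F14} finds a Hamilton cycle in time $n^{1.5+o(1)}$. Frieze and Haber \cite{FH} reduced this to $n^{1+o(1)}$, more precisely to $n(\log n)^{O(\log\log n)}$. To our knowledge theirs is the best previous bound and the only previous proof of an almost linear one. They suggested that $O(n\log^2n)$ should be possible, and Frieze's survey \cite{Fbib} asks for $O(n\log n)$. We prove the following.

\begin{theorem}
Fix $c\ge10^4$ and let $m=cn$. There is a randomized algorithm that runs in time $O(n\log n)$ and finds a Hamilton cycle in $G=\G$ with probability $1-O(n^{-4/5})$.
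\end{theorem}

Sections \ref{s:words}--\ref{s:rot} give a complete proof with running time $O(n\log^2n)$, which already implies the theorem of Frieze and Haber. Section \ref{s:fast} removes one logarithm. We have not optimized the constant $10^4$; the constant in \cite{FH} is unspecified.

\paragraph{The idea.}
Set aside $O(\log n)$ edges and orient the others at random. Peel off the vertices with too few arcs in or out, and cover them by paths. A bipartite matching extends these paths to a cover of all vertices by disjoint cycles. Permuting the heads of arcs outside the peeled part changes neither the distribution nor the peeling. So the cover has as many cycles as a random permutation, that is, $O(\log n)$. Rotations and the reserved edges then merge these cycles.

\paragraph{What is simpler.}
The proof in \cite{FH} rests on the differential equation analysis of a greedy 2-matching algorithm \cite{F14}, the matching algorithm of \cite{CFM}, and a lemma on P\'osa sets from \cite{FP}. It must then locate the randomness that the greedy phase leaves unused, and show that the rotation trees meet it. We need none of this, and no truncated Poisson variables or local limit theorems. A single estimate (Lemma \ref{l:good}) controls the peeling, the matching and the rotations. We quote only two standard results.
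\begin{itemize}
\item[(HK)] The Hopcroft--Karp algorithm for bipartite matching \cite{HK} is deterministic and works in phases. Each phase takes linear time and, unless the matching is already maximum, strictly increases the length of a shortest augmenting path (taken to be $\infty$ if there is none).
\item[(J)] For every $C$ there is $\kappa>0$ such that the configuration multigraph with degrees $(d_i)$ is simple with probability at least $\kappa$, provided that $\sum d_i^2\le C\sum d_i$ and $\sum d_i$ is large enough \cite{J}.
\end{itemize}

\paragraph{Credit.}
The random word model comes from \cite{BF,Ch}. Our peeling is a variant of the strong core construction of Anastos and Frieze \cite{AF21,A}. Treating a perfect matching as a random permutation is a classical device for digraphs \cite{K,CF}. That expansion makes augmenting paths short is due to Motwani \cite{M}; see also \cite{BMST}. Rotations are due to P\'osa \cite{P}, and they are searched breadth first in \cite{BFF}. Reserved edges are used to remove artificial edges from a tour in \cite{AF20}. The new points are the way these ideas are combined, the symmetry that survives peeling (Lemma \ref{l:cycles}), the elementary handling of the degree condition (Lemmas \ref{l:compare}--\ref{l:good}), and the local search of Section \ref{s:fast}.

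\paragraph{Conventions.}
Throughout, $n$ is large, implicit constants may depend on $c$, and
\[
V=[n],\qquad \ell=\lceil\ln n\rceil,\qquad t=400\ell,\qquad \mu=m-t .
\]
Operations on $O(\log n)$-bit integers, including drawing a random one, take unit time. Only Step 1 of the algorithm is random; all later choices are made by fixed rules. For a binomial variable $Z$, Markov's inequality gives
\begin{equation}\label{e:bin}
\Pr(Z\le z)\le 2^z\,\E\,2^{-Z}\le 2^ze^{-\E Z/2}.
\end{equation}

\section{Random words and reserved edges}\label{s:words}

We view a \emph{word} $(x_1,y_1,\dots,x_k,y_k)\in V^{2k}$ as a digraph on $V$ with numbered arcs $x_i\to y_i$. The terms \emph{degree}, \emph{component}, \emph{path}, \emph{cycle} and \emph{simple} refer to the underlying undirected multigraph. We write $e(W)$ for the number of arcs with both ends in $W$. Let $\Omega_k\subseteq V^{2k}$ be the set of words in which every vertex occurs at least three times. The \emph{anchors} of a vertex are the arcs containing its first three occurrences.

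Conditioning on $\Omega_k$ costs only a constant factor for each vertex we look at.

\begin{lemma}\label{l:compare}
Let $k\ge10n$ and $W\subsetneq V$. Let $\mathcal E$ be an event determined by specifying, for each $v\in W$, the positions at which $v$ occurs. Then a uniformly random word in $V^{2k}$ satisfies $\Pr(\mathcal E\mid\Omega_k)\le50^{|W|}\,\Pr(\mathcal E)$.
\end{lemma}

\begin{proof}
Call a word \emph{full} if each letter of its alphabet occurs at least three times. Let $q_a$ be the probability that a uniform word of length $2k$ over $[a]$ is full. For $2\le a\le n$, generate such a word from a uniform word over $[a-1]$ by overwriting each position with $a$, independently with probability $1/a$.

Suppose the old word is full, and mark three occurrences of each letter. With probability $(1-1/a)^{3(a-1)}\ge e^{-3}$ no marked position is overwritten. Independently, by \eqref{e:bin}, at least three unmarked positions are overwritten with probability at least $1/2$. If both happen, the new word is full. As $2e^3<50$, we get $q_a\ge q_{a-1}/50$.

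Now fix the positions of the vertices of $W$. The other positions carry a uniform word over $V\setminus W$ of length at most $2k$. It is full with probability at most $q_{n-|W|}\le50^{|W|}q_n$. Hence $\Pr(\mathcal E\cap\Omega_k)\le\Pr(\mathcal E)\,50^{|W|}q_n$, and $q_n=\Pr(\Omega_k)$.
\end{proof}

\begin{step}[reserve]
Order and orient the edges of $G$ uniformly at random, obtaining a word $D_0\in\Omega_m$. Choose a uniformly random sequence $r=(r_1,\dots,r_t)$ of distinct arcs that are not anchors. Delete them to obtain a simple word $D\in\Omega_\mu$.
\end{step}

This takes time $O(n)$. The next lemma lets us treat $D,r_1,\dots,r_t$ as independent and uniform.

\begin{lemma}\label{l:reserve}
The probability of any event concerning the output $(D,r)$ of Step 1 is at most $O(n^{1/5})$ times its probability under the uniform distribution on $\Omega_\mu\times V^{2t}$.
\end{lemma}

\begin{proof}
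Given its degrees $(d_v)$, a uniform word in $\Omega_m$ yields the configuration multigraph. Lemma \ref{l:compare} with $W=\{v\}$ gives $\E\,d_v^2\le50\,\E[\mathrm{Bin}(2m,1/n)^2]=O(1)$. So $\sum d_v^2=O(n)$ with probability at least $1/2$. By (J), at least $\kappa'|\Omega_m|$ words in $\Omega_m$ are simple, for a constant $\kappa'>0$. The word $D_0$ is uniform among these, because each graph corresponds to exactly $2^mm!$ words.

A given pair $(D,r)$ arises in at most $m^t$ ways, one for each choice of the places of $r_1,\dots,r_t$ in $D_0$. There are at most $3n$ anchors, so each way has probability at most $(\kappa'|\Omega_m|)^{-1}(m-4n)^{-t}$. Appending any $t$ arcs to a word in $\Omega_\mu$ shows that $|\Omega_m|\ge|\Omega_\mu|n^{2t}$. Thus $(D,r)$ has probability at most
\[
\frac1{\kappa'}\Big(\frac c{c-4}\Big)^t\frac1{|\Omega_\mu|n^{2t}},
\qquad\text{and}\qquad
\Big(\frac c{c-4}\Big)^t\le e^{5t/c}\le e^{\ell/5}=O(n^{1/5}).\qedhere
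\]
\end{proof}

\section{The first moment estimate}

A set $W\subseteq V$ \emph{traps} a vertex $v$ if at most four arcs go from $v$ to $V\setminus W$, or at most four arcs go from $V\setminus W$ to $v$. Every superset of $W$ then also traps $v$. A \emph{trap} is a set $W$ with $1\le|W|\le0.9n$ that traps at least a fifth of its own vertices. A word is \emph{good} if
\[
\text{every trap $W$ satisfies}\quad |W|<n/10\quad\text{and}\quad e(W)\le|W| .
\]

\begin{lemma}\label{l:good}
A uniformly random $D\in\Omega_\mu$ is good with probability $1-O(1/n)$.
\end{lemma}

\begin{proof}
Fix a set $W$ of size $w\le0.9n$, and let $j\in\{0,w+1\}$. Consider the event that $W$ is a trap with $e(W)\ge j$. We first bound its probability for a uniform word in $V^{2\mu}$, whose arcs are independent.

Choose $j$ of the $\mu$ arcs; they lie inside $W$ with probability $(w/n)^{2j}$. Choose $\lceil w/5\rceil$ vertices of $W$ to be trapped, and a direction for each, in at most $3^w$ ways. This specifies $\lceil w/5\rceil(n-w)\ge wn/50$ ordered pairs, which together must carry at most $4w$ arcs. Among the other $\mu-j\ge cn/2$ arcs, the number falling on these pairs is binomial with mean at least $cw/100$. By \eqref{e:bin}, it is at most $4w$ with probability at most $16^we^{-cw/200}$.

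Our event is determined by the positions of the vertices of $W$, so Lemma \ref{l:compare} applies. Put $\theta=50\cdot3\cdot16\,e^{-c/200}$, and note that $e^2c\,\theta<1/2$ for $c\ge10^4$. The expected number of traps in $D$ with $w$ vertices and at least $j$ arcs is at most
\[
\Big(\frac{en}w\Big)^w\binom\mu j\Big(\frac wn\Big)^{2j}\theta^w .
\]
For $j=0$ and $w\ge n/10$ this is at most $(10e\theta)^w\le2^{-w}$. For $j=w+1$ we use $\binom\mu j\le(ecn/w)^{w+1}$ to bound it by $\frac{ecw}n(e^2c\,\theta)^w\le\frac{ecw}n2^{-w}$. Both bounds sum to $O(1/n)$ over the relevant $w$.
\end{proof}

\section{Peeling}

Steps 2--4 are defined for every $D\in\Omega_\mu$, whether or not it is simple.

\begin{step}[peel]
Start with $B=X=\emptyset$. While $X$ traps some vertex $v\notin B$, add $v$ to $B$ and add all ends of the anchors of $v$ to $X$. At the end put $Y=V\setminus X$.
\end{step}

At all times $B\subseteq X$, $|X|\le4|B|$, and $X$ traps every vertex of $B$. Since trapping is monotone, the final sets do not depend on the order of the additions. At the end,
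\begin{equation}\label{e:five}
\text{every $v\notin B$ has at least five arcs to $Y$ and at least five arcs from $Y$.}
\end{equation}
The step takes time $O(n)$ if each vertex keeps count of its arcs to and from $V\setminus X$.

Let $N^+(S)$ be the set of vertices \emph{in $Y$} that receive an arc from $S$, and $N^-(S)$ the set of vertices in $Y$ that send an arc to $S$. These sets may meet $S$.

\begin{lemma}\label{l:expand}
Let $D$ be good. Then every component of $D[X]$ has at most one cycle, and
\begin{equation}\label{e:expand}
|N^+(S)|\ge4|S|\quad\text{and}\quad|N^-(S)|\ge4|S|\qquad\text{for all $S\subseteq V\setminus B$ with $|S|\le n/7$.}
\end{equation}
\end{lemma}

\begin{proof}
The set $X$ grows by at most four vertices at a time. If it reached size $n/10$, it would be a trap when it first did so. Hence $|X|<n/10$.

Let $K$ be a component of $D[X]$. Each vertex of $K$ is an end of an anchor of a vertex in $K\cap B$, so $|K|\le4|K\cap B|$. No arc joins $K$ to $X\setminus K$, so $K$ traps every vertex of $K\cap B$. Thus $K$ is a trap and $e(K)\le|K|$, which is the first claim.

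Suppose that $S$ is as in \eqref{e:expand} but $|N^+(S)|<4|S|$. Put $U=S\cup N^+(S)$. By \eqref{e:five}, $e(U)\ge5|S|>|U|$. Let $X'$ be the union of the components of $D[X]$ that receive an arc from $S$, and put $W=U\cup X'$. We can build $W$ from $U$ by adding vertices one at a time, each adjacent to one already present. Hence $e(W)>|W|$.

No arc goes from $S$ to $V\setminus W$. So $W$ traps all vertices of the two disjoint sets $S$ and $X'\cap B$. Moreover
\[
|W|\le5|S|+4|X'\cap B|\qquad\text{and}\qquad|W|\le5n/7+n/10<0.9n .
\]
Thus $W$ is a trap with $e(W)>|W|$, a contradiction. The proof for $N^-$ is the same.
\end{proof}

\begin{step}[cover $B$ by paths]
Fail unless $D[X]$ is simple and each of its components has at most one cycle. Otherwise build an edge set $F$ as follows, by a rule that depends only on $B$ and $D[X]$. In a tree component, choose one root. In a component with a cycle, make all vertices of the cycle roots, and put all but one of the edges of the cycle in $F$. Then visit the vertices in order of distance from the roots. At each $v\in B$, add edges from $v$ to its children until $v$ has degree two in $F$.
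\end{step}

There are always enough children, since each $v\in B$ has degree at least three in $D[X]$. Indeed, if $v$ is on a cycle, it has a child and already has an edge of $F$. Otherwise it has at least two children. The step takes time $O(n)$, and creates no cycle and no degree above two. So $(V,F)$ is a union of disjoint paths, some of them single vertices, and
\begin{equation}\label{e:forest}
\text{in $F$, the vertices of $B$ have degree two and the vertices of $Y$ have degree zero.}
\end{equation}

\section{A cover by few cycles}

Direct each path of $(V,F)$ from its smaller end, ignoring the directions of the arcs. Let $L$ be the set of last vertices of the paths and $R$ the set of first vertices. Then $|L|=|R|$, and by \eqref{e:forest} both sets contain $Y$ and avoid $B$. Form a bipartite multigraph $\Gamma$ with a copy of $L$ on the left and a copy of $R$ on the right. Its edges are the arcs of $D$ from $L$ to $R$ that have at least one end in $Y$. By \eqref{e:five} it has no isolated vertices.

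\begin{step}[match]
List the edges of $\Gamma$ in their order in $D$, and rename the right vertices $1,2,\dots$ in order of first appearance as a right end in this list. Run $4\ell+1$ phases of Hopcroft--Karp on the renamed graph. Fail unless the resulting matching $M$ is perfect.
\end{step}

This takes time $O(n\log n)$. The renaming ensures that the choice of $M$ does not depend on the original names of the right vertices.

\begin{lemma}\label{l:match}
If $D$ is good and simple, then Steps 3 and 4 succeed.
\end{lemma}

\begin{proof}
Step 3 succeeds by Lemma \ref{l:expand}. By (HK), it suffices to show that every non-perfect matching of $\Gamma$ has an augmenting path of length at most $4\ell+1$. Suppose one does not, and take unmatched vertices $u$ on the left and $v$ on the right. Direct the matching edges leftwards and all other edges rightwards. A directed path from an unmatched left vertex to an unmatched right vertex is then augmenting.

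By \eqref{e:expand}, every set $S$ on either side satisfies $|N_\Gamma(S)|\ge4\min(|S|,\lfloor n/7\rfloor)$. Let $A_i$ be the set of left vertices reachable from $u$ in at most $2i$ steps. All of $N_\Gamma(A_i)$ is reachable in at most $2i+1$ steps. So for $i\le\ell$ these vertices are matched, and $|A_{i+1}|\ge|N_\Gamma(A_i)|$. Since $4^\ell>n$, both $A_\ell$ and $N_\Gamma(A_\ell)$ have size at least $4\lfloor n/7\rfloor>n/2$.

Symmetrically, more than $n/2$ right vertices can reach $v$ in at most $2\ell$ steps. One of them lies in $N_\Gamma(A_\ell)$. This gives a directed path from $u$ to $v$ of length at most $4\ell+1$, a contradiction.
\end{proof}

When Step 4 succeeds, the directed paths of $F$ and the arcs of $M$ define a permutation $\sigma$ of $V$, which sends each vertex to its successor. Every cycle of $\sigma$ uses an arc of $M$, and therefore meets $Y$.

\begin{lemma}\label{l:cycles}
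For a uniformly random $D\in\Omega_\mu$, the probability that Steps 3 and 4 succeed and $\sigma$ has more than $3\ell$ cycles is $O(1/n)$.
\end{lemma}

\begin{proof}
Fix $D\in\Omega_\mu$, with its sets $B,X,Y$. Let $\pi$ be a permutation of $Y$, extended to $V$ by the identity. Let $D^\pi$ be the word obtained by replacing every arc $u\to v$ by $u\to\pi(v)$.

The vertices of $X$ keep their positions in the word, and \eqref{e:five} still holds with the same $B$ and $Y$. In particular $D^\pi\in\Omega_\mu$. The anchors of vertices in $B$ lie inside $X$, so they are unchanged. Whether a subset of $X$ traps a vertex of $X$ is also unchanged. Hence the sequence of additions that Step 2 makes on $D$ is also valid on $D^\pi$, and by \eqref{e:five} it cannot be continued. So $D^\pi$ has the same sets $B,X,Y$. It follows that the classes $\{D^\pi:\pi\in\mathrm{Sym}(Y)\}$ partition $\Omega_\mu$. Distinct $\pi$ give distinct words, since each vertex of $Y$ is the head of an arc. It is therefore enough to prove the bound for $D^\pi$, with $D$ fixed and $\pi$ uniform.

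As $D^\pi[X]=D[X]$, Step 3 has the same outcome for all $\pi$. The graph $\Gamma$ changes only in the names of its right vertices, so Hopcroft--Karp receives the same input for all $\pi$. Thus either the steps fail for every $\pi$, or they succeed for every $\pi$ and select the same arc numbers. In the second case, if $D$ yields $\sigma$ then $D^\pi$ yields $\pi\circ\sigma$.

For $y\in Y$, let $\tau(y)$ be the first of $\sigma(y),\sigma^2(y),\dots$ that lies in $Y$. Then $\tau$ is a permutation of $Y$ with as many cycles as $\sigma$. For $D^\pi$ the corresponding permutation is $\pi\circ\tau$, which is uniformly random. Its number $k$ of cycles is distributed as a sum of independent indicators with means $1,\frac12,\dots,\frac1{|Y|}$. So $\E\,2^k=\prod_{i\le|Y|}(1+1/i)\le n+1$, and $\Pr(k>3\ell)\le(n+1)8^{-\ell}=O(1/n)$.
\end{proof}

\section{Merging the cycles}\label{s:rot}

In this section $D$ is good and simple. An \emph{$F$-path} is a Hamilton path $P=v_1\dots v_n$ of the \emph{complete} graph on $V$ that contains all edges of $F$. By \eqref{e:forest}, its ends are not in $B$. If $v_n\to v_i$ is an arc of $D$ with $v_i\in Y$, then \emph{rotating $P$ at $v_i$} gives the path
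\[
v_1\dots v_i\,v_n\,v_{n-1}\dots v_{i+1}.
\]
This is again an $F$-path, because no edge of $F$ meets $Y$.

\begin{lemma}\label{l:rotate}
To each $F$-path $P$ one can assign a set $S(P)$ of more than $n/7$ vertices and $F$-paths $P_u$, $u\in S(P)$, such that $P_u$ starts where $P$ starts, ends at $u$, and uses only edges of $P$ and $D$. Given $P$ and $u$, one can decide whether $u\in S(P)$, and if so find $P_u$, in time $O(n\log n)$.
\end{lemma}

\begin{proof}
Let $S_0=\{v_n\}$ and $P_{v_n}=P$. Given $S_i$, rotate $P_v$ at $y$ for every arc $v\to y$ with $v\in S_i$ and $y\in Y$. Let $S_{i+1}$ consist of $S_i$ and the last vertices of the resulting paths. For $z\in S_{i+1}\setminus S_i$, let $P_z$ be the path given by the lowest-numbered arc that produces $z$.

We claim that each $y\in N^+(S_i)$ lies in $S_{i+1}$ or has a neighbour on $P$ that does. Suppose not, and take an arc $v\to y$ with $v\in S_i$. Each rotation leading from $P$ to $P_v$ deletes an edge at the new last vertex, which is in $S_i$. So no edge of $P$ at $y$ is deleted. As $y\ne v_n$ and the first vertex stays fixed, $y$ has the same neighbours on $P_v$ as on $P$. Rotating $P_v$ at $y$ puts one of them in $S_{i+1}$, a contradiction.

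The claim gives $|N^+(S_i)|\le3|S_{i+1}|$. Since $S_i$ avoids $B$, \eqref{e:expand} yields
\begin{equation}\label{e:growth}
|S_{i+1}|\ge\tfrac43|S_i|\qquad\text{whenever }|S_i|\le n/7 .
\end{equation}
As $(4/3)^4>e$, the set $S(P)=S_{4\ell}$ has more than $n/7$ vertices.

For the running time, tabulate the position of each vertex on $P$. Store each $P_v$ as a list of $O(\ell)$ directed intervals of $P$. A rotation splits at most one interval and reverses the end of the list, in time $O(\ell)$. Each arc $v\to y$ needs to be tried only once, at the level after $v$ is found. Finally, $P_u$ can be written out in time $O(n)$.
\end{proof}

\begin{step}[merge]
Delete one arc of $M$ from each cycle of $\sigma$. Join the resulting paths end to end into a Hamilton cycle $C\supseteq F$ of the complete graph. Then perform rounds $i=1,\dots,t$. An edge is \emph{fake} if it is neither an edge of $D$ nor the reserved edge of a completed round. In round $i$, with $r_i=(u,v)$:
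\begin{enumerate}
\item If $C$ has a fake edge, let $P$ be the $F$-path obtained by omitting one such edge.
\item If also $u\in S(P)$, let $Q$ be $P_u$ reversed, so that $Q$ starts at $u$.
\item If also $v\in S(Q)$, replace $C$ by $Q_v+uv$ and call the round \emph{successful}.
\end{enumerate}
In all other cases $C$ is unchanged. At the end, output $C$ if it has no fake edge, and otherwise fail.
\end{step}

\begin{proof}[Proof of the theorem, with running time $O(n\log^2n)$]
Any output is a Hamilton cycle of $G$. Steps 1--4 take time $O(n\log n)$. Each of the $t$ rounds takes time $O(n)$ plus at most two calls to Lemma \ref{l:rotate}. This gives the time bound, which we enforce on all inputs by stopping when it is exceeded.

Let $(D,r)$ be uniform on $\Omega_\mu\times V^{2t}$. We bound the probability that $D$ is simple and Steps 2--5 fail. By Lemmas \ref{l:good}, \ref{l:match} and \ref{l:cycles}, at a cost of $O(1/n)$ we may fix a good simple $D$ for which $\sigma$ exists and has at most $3\ell$ cycles. Then $C$ starts with at most $3\ell$ fake edges, and every successful round reduces their number.

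Given the earlier rounds, the ends $u,v$ of $r_i$ are independent and uniform in $V$. The path $P$ does not depend on $(u,v)$, and $Q$ does not depend on $v$. So while a fake edge remains, each round is successful with conditional probability at least $1/49$. By \eqref{e:bin}, Step 5 fails with probability at most
\[
\Pr\big(\mathrm{Bin}(400\ell,1/49)\le3\ell\big)\le2^{3\ell}e^{-4\ell}\le1/n .
\]
Thus the event that $D$ is simple and Steps 2--5 fail has probability $O(1/n)$ under the uniform distribution. The word $D$ produced by Step 1 is always simple. By Lemma \ref{l:reserve}, the algorithm fails with probability $O(n^{-4/5})$.
\end{proof}

\section{Removing a logarithm}\label{s:fast}

To reach $O(n\log n)$, it suffices to reduce the time in Lemma \ref{l:rotate} to $O(n)$. We do so by running the last few levels of the search only near the target $u$.

By Lemma \ref{l:compare}, a uniform $D\in\Omega_\mu$ has a vertex of degree at least $\ell$ with probability at most $50n(2c)^\ell/\ell!=O(1/n)$. Add this event to those excluded in the proof above, so that all degrees are below $\ell$.

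Let $j$ be the first index with $|S_j|\ge n/\ell^2$, and put $h=\lceil8\ln\ell\rceil$. Redefine $S(P)=S_{j+h}$. This set depends only on $D$ and $P$. Since $(4/3)^h\ge\ell^2$, it has more than $n/7$ vertices by \eqref{e:growth}. Also $j\le4\ell$, so all interval lists still have length $O(\ell)$.

Compute $S_j$ and its paths as before. This tries only the arcs out of vertices of $S_{j-1}$. There are at most $n/\ell$ of them, so it takes time $O(n)$.

Let the \emph{state} of a vertex $z$ at level $i$ record whether $z\in S_i$ and, if so, the path $P_z$. Every path $P_v$ lies in the graph $H=D\cup P$. So if a rotation of $P_v$ has last vertex $z$, then $v$ is within distance two of $z$ in $H$. The state of $z$ at level $i+1$ is therefore determined by the states at level $i$ of the vertices within distance two of $z$, and can be computed from them in time $\ell^{O(1)}$.

For $i=1,\dots,h$, compute the states at level $j+i$ only for the vertices within distance $2(h-i)$ of $u$ in $H$. This gives the state of $u$ at level $j+h$, as required. At most $(\ell+2)^{2h}=n^{o(1)}$ vertices are involved, so these levels take time $n^{o(1)}$. Each round of Step 5 now takes time $O(n)$, and the theorem follows. \qed

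\end{document}
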